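# Delegating C+P Circuits with Nearly Linear Quantum Cost in the Quantum Random Oracle Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-round delegation, a client sends an encrypted quantum state to a server and recovers the output of a circuit from a single reply. Zhang (TCC 2019) showed that a random oracle suffices for "C+P circuits", which consist of Toffoli gates and diagonal gates. For $N$ input qubits and security parameter $\eta$, the client's quantum cost was proved to be $O(\eta N+N^2)$ and conjectured to be $O(\eta N)$.

We prove this conjecture for the original protocol, and then go below it. Our new protocol has quantum cost $O(\eta\lceil N/\log Q\rceil)$, where $Q$ is the number of rows in its classical table. We show that this is optimal up to a constant factor in a class of protocols that contains both constructions. We also delegate Shor's algorithm in one round from one-way functions alone.

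Our main tool shows that a superposition of garbled inputs is indistinguishable from a measured one. It tolerates encryption cycles, and its error does not depend on the number of terms in the superposition.

## 1 Introduction

Consider a client that holds a private state $\varphi$ and wants $C(\varphi)$, for a circuit $C$ too large for its own quantum device. A server can run $C$, but should learn nothing about $\varphi$. The simplest arrangement has one round: the client sends a ciphertext, and the server sends one reply.

Quantum fully homomorphic encryption solves this problem under lattice assumptions [5]. With only symmetric-key primitives, the known protocols for general circuits need either many rounds [2, 3] or a client whose quantum work grows with the circuit [4]. For C+P circuits, Zhang's reversible garbled circuits [1] avoid both costs.

However, the security proof in [1] loses a factor $2^N$ on $N$ input qubits. Each key must therefore have more than $4N$ bits, and the client's cost is quadratic. Removing this loss is the first open problem of [1]. We ask more generally:

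> *How little quantum work does a client need to delegate a C+P circuit in one round, given only a random oracle?*

**Note.** As in [1], the quantum cost counts the client's quantum gates, memory and communication. Classical work only has to be polynomial. We study privacy and do not consider verification of the output.

### 1.1 Our Contributions

**Theorem 1.** *Let $2\le b\le\eta$. Let $C$ be a C+P circuit with $L$ gates, $n$ inputs of which $N$ are quantum, and $N'$ output qubits. In the quantum random oracle model, $C$ has a perfectly correct one-round delegation protocol with the following properties.*

1. *The client sends $O(\eta\lceil N/b\rceil)$ qubits and prepares them with $O(\eta\lceil N/b\rceil)$ $\mathsf X$ and $\mathsf{CNOT}$ gates.*
2. *It receives $N'$ qubits and decrypts each with one Pauli gate.*
3. *Its classical table has $Q=O(L+n+2^b\lceil N/b\rceil)$ rows and can be sent before the input is chosen.*
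4. *An adversary making $q$ quantum queries has advantage at most $(20q+4\sqrt n)\,2^{-\eta}$.*

With $b=\lceil\log\eta\rceil$, the table has polynomial size and encryption costs $O(\eta+\eta N/\log\eta)$. This is below both the proved and the conjectured bound of [1].

The same method settles Conjectures 1 and 3 of [1], which concern the original protocol $\mathsf{GBC}$.

**Theorem 2.** *With keys of length $\kappa$, a $q$-query adversary has one-shot qIND-CPA advantage $O((q+L+n)2^{-\kappa/2})$ against $\mathsf{GBC}$. Hence $\kappa=O(\eta)$ suffices, and $\mathsf{GBC}$ is secure with $O(\eta N)$ $\mathsf{CNOT}$ gates.*

Next we show that the trade-off in Theorem 1 is the right one for *label protocols*. In these, the honest server uses the oracle by running a classical algorithm coherently on the client's message, and all branches together touch at most $Q$ oracle points.

**Theorem 3 (informal; see Theorem 6).** *A label protocol for C+P circuits that resists $2^\eta$ queries, and whose client's quantum cost is independent of the circuit size, must send $\Omega(\eta N/\log Q)$ qubits.*

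Finally, we improve the application to Shor's algorithm, for which [1] proves a cost of $O(\eta m+m^2)$ on $m$-bit inputs.

**Corollary 1.** *Shor's algorithm on a private $m$-bit input can be delegated in one round with $O(\eta\lceil m/\log\eta\rceil)+\tilde O(m)$ client quantum gates in the quantum random oracle model. In the standard model, quantum-secure one-way functions suffice for cost $O(\kappa m)+\tilde O(m)$, where $\kappa$ is the key length of Yao's scheme.*

### 1.2 Related Work

Universal blind quantum computation [6] is information-theoretically secure, but it is interactive and the client prepares a number of qubits that grows with the circuit. Mahadev [5] obtained one round from Learning With Errors (LWE). The quantum garbled circuits of Brakerski and Yuen [4] need only one-way functions, but the garbler does quantum work for every gate.

Zhang [2] made the client's quantum cost independent of the circuit, using a random oracle. Bartusek and Malavolta [3] recently achieved this from one-way functions. Both protocols test the server repeatedly before the computation starts, so neither is a one-round protocol. To our knowledge, [1] remains the best previous result for one round without public-key assumptions and with quantum cost independent of $L$.

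| Protocol | Circuits | One round | Client's quantum cost | Assumption |
|---|---|---|---|---|
| [5] | all | yes | $O(N)$ | LWE |
| [4] | all | yes | grows with $L$ | one-way functions |
| [2] | all | no | $\mathrm{poly}(\eta)$, classical input | random oracle |
| [3] | all | no | $\mathrm{poly}(\eta)$, classical input | one-way functions |
| [1] | C+P | yes | $O(\eta N+N^2)$ | random oracle |
| This paper | C+P | yes | $O(\eta\lceil N/\log Q\rceil)$ | random oracle |

*Table 1. The output is taken to have $O(N)$ qubits.*

For classical inputs, garbled inputs of constant rate are known under public-key assumptions [7].

Our indistinguishability property is a form of Unruh's collapsing property [8]. Such properties do not follow generically from their classical counterparts [9]. Our proof purifies the secret randomness, following Zhandry [10], and bounds a commutator with the query operator, in the spirit of Don, Fehr, Majenz and Schaffner [11].

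### 1.3 Techniques

**Why classical security is not enough.** The proof in [1] bounds each cross term of the input state by a classical hardness statement and then sums the terms. A proof that uses only classical security cannot avoid a large loss. For example, suppose all wires share one key offset, as in free-XOR garbling [12]. Classical inputs are still hidden. But Hadamard measurements on $O(\kappa)$ states $|k\rangle+|k\oplus\Delta\rangle$ reveal $\Delta$, as in Simon's algorithm.

**An almost conserved quantity.** We keep the client's secrets in superposition in a hidden register. For each basis input $x$, let $E_x$ be the projector that averages over the secrets an evaluator of $x$ should not know. These projectors commute, and together they let us read $x$ from the hidden register.

We show that an oracle query is close, in operator norm, to an operator that commutes with *all* the $E_x$. The reason is locality: there are exponentially many inputs, but only a few ways in which a given table row can be locked. So no sum over inputs ever appears.

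**One label for many qubits.** We encode $b$ qubits with a single label of length $O(\eta)$. The label is a secret affine function of the block, so the client computes it with $O(\eta)$ gates. A reversible table with $O(2^b)$ rows lets the server split it into one label per qubit.

**The lower bound.** An $\ell$-qubit message can select only $O(\ell/\eta)$ oracle points that are hard to guess. The honest execution therefore splits into $Q^{O(\ell/\eta)}$ pieces, and an adversary can learn the piece it lands in. If there are too few pieces, a typical one is correlated with the client's secret.

### 1.4 Organisation

Section 2 fixes definitions. Sections 3 and 4 give the encoding and the protocol. Section 5 proves a general theorem on superpositions of keys, and Section 6 derives security from it. Section 7 gives applications, Section 8 the lower bound, and Section 9 open problems. Appendix A contains two deferred proofs.

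## 2 Definitions and Preliminaries

### 2.1 C+P Circuits

Fix a precision $D$ and let $\zeta=e^{2\pi i/2^D}$. A *C+P gate* $g$ acts on at most three qubits as
$$|a\rangle\mapsto\zeta^{\theta_g(a)}|\sigma_g(a)\rangle,$$
where $\sigma_g$ is a bijection and $\theta_g(a)\in\mathbb Z_{2^D}$. This includes the Toffoli and dyadic phase gates to which [1] reduces C+P circuits.

Ancillas count as classical inputs. Qubits that are not designated as outputs are discarded. Logarithms are to base 2.

### 2.2 Delegation in the Quantum Random Oracle Model

The oracle is a uniformly random function $H$ with $\mu$-bit outputs. We write its input as a pair $(\alpha,k)$ and call $\alpha$ the *address*. Messages are padded with zeros to $\mu$ bits. An adversary has unbounded time and makes at most $q$ superposition queries. Our client's queries are classical.

**Definition 1.** The *one-shot qIND-CPA game* with bit $\beta$ runs as follows.

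1. The challenger samples a key and gives the classical table to the adversary.
2. The adversary submits an input register, which may be entangled with its own state.
3. If $\beta=0$, the challenger replaces the register by $|0^n\rangle$. It then encodes the register and returns it.
4. The adversary outputs a bit.

The adversary may query $H$ throughout. Its advantage is the absolute difference between its acceptance probabilities for $\beta=0$ and $\beta=1$.

In the *selective* game, which is the one used in [1], the table is handed over only in step 3. Security in the game above implies selective security.

## 3 An Encoding for Blocks of Qubits

Spielman [13] constructs binary linear codes with constant rate, constant relative distance and encoders made of linearly many XOR gates. By padding messages and repeating codewords we obtain, for each $1\le j\le\kappa$, a linear map
$$\mathsf{Ecc}_j:\mathbb F_2^j\to\mathbb F_2^{O(\kappa)}$$
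with minimum distance at least $\kappa$ and an encoder of size $O(\kappa)$. For $j=1$ we use the repetition code of length $\kappa$.

A *wire* $w$ of width $j$ carries $j$ qubits. Its key consists of a uniform *mask* $p_w\in\mathbb F_2^j$ and a uniform *seed* $(k_w,s_w)$, where both strings are as long as a codeword. With $\wedge$ denoting bitwise AND, define the labels and the encoding by
$$K_w(v)=k_w\oplus\big(s_w\wedge\mathsf{Ecc}_j(v)\big),\qquad \mathsf{Et}_w:|a\rangle\mapsto|a\oplus p_w\rangle\,|K_w(a\oplus p_w)\rangle .$$

The mask is the point-and-permute device of [14]. Labels for multi-valued wires are familiar from classical garbling [15], and randomizing a linear-time codeword is an idea from [16].

**Lemma 1.** *$\mathsf{Et}_w$ can be implemented with $O(\kappa)$ $\mathsf X$ and $\mathsf{CNOT}$ gates. Moreover, let $v\ne v'$, and restrict to the subspace of seeds with $K_w(v')=0$. On this subspace, the linear map from the seed to $K_w(v)$ has rank at least $\kappa$.*

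*Proof.* Apply $\mathsf X^{p_w}$ and compute the codeword into ancillas. Initialize the label register to $k_w$, and CNOT codeword bit $i$ into label bit $i$ whenever $s_{w,i}=1$. Then uncompute the ancillas.

On the stated subspace $s_w$ is arbitrary, and $K_w(v)=s_w\wedge\mathsf{Ecc}_j(v\oplus v')$. The rank is the weight of a nonzero codeword. ∎

## 4 A Delegation Protocol with Block Labels

### 4.1 Protocol Construction

Set $\kappa=2\eta+b$. Group the quantum inputs into $\lceil N/b\rceil$ input wires of width at most $b$. Each classical input is an input wire of width one.

After each input wire, insert a *split gate*. It acts as the identity, with phase zero, and outputs one wire of width one for each qubit. Every other gate also gets fresh output wires of width one.

For a gate $g$, write $K_{\rm in},p_{\rm in}$ for the concatenated labels and masks of its input wires, and $K_{\rm out},p_{\rm out}$ for those of its output wires. The use of forward and backward tables with a random phase offset is due to [1].

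### 4.2 Protocol Design

**Protocol 1.**

**Key generation.** Sample a key for each wire and a uniform $t_g\in\mathbb Z_{2^D}$ for each gate.

**Table.** For each gate $g$ and each masked input value $v$, put
$$v'=\sigma_g(v\oplus p_{\rm in})\oplus p_{\rm out},\qquad \vartheta=\theta_g(v\oplus p_{\rm in})+t_g .$$
Store the following two rows, at addresses $(g,\rightarrow,v)$ and $(g,\leftarrow,v')$ respectively:
$$H\big((g,\rightarrow,v),K_{\rm in}(v)\big)\oplus\big(v',K_{\rm out}(v'),\vartheta\big),$$
$$H\big((g,\leftarrow,v'),K_{\rm out}(v')\big)\oplus\big(v,K_{\rm in}(v)\big).$$

**Encryption.** Apply $\mathsf{Et}_w$ to each input wire. Classical wires are encoded and sent classically.

**Evaluation.** For each gate in order, the server does the following coherently.

1. It decrypts the forward row selected by $|v,K_{\rm in}(v)\rangle$ into fresh registers.
2. It applies the phase $\zeta^{\vartheta}$, and erases $\vartheta$ by decrypting the same row again.
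3. It decrypts the backward row selected by $|v',K_{\rm out}(v')\rangle$ and XORs the result into the input registers.

Finally, for each output wire $w$, it measures the label in the Hadamard basis. It returns the outcome $d_w$ and the remaining qubit of that wire.

**Decryption.** Apply $\mathsf Z^{d_w\cdot s_w}$ and then $\mathsf X^{p_w}$ to each returned qubit.

**Proposition 1.** *Protocol 1 is perfectly correct and satisfies items 1–3 of Theorem 1.*

*Proof.* The three steps map $|v,K_{\rm in}(v)\rangle$ to $\zeta^{\vartheta}|v',K_{\rm out}(v')\rangle$ and leave all other registers zero. This is the encoded gate, times the global phase $\zeta^{t_g}$. So the server ends with the encoding of $C(\varphi)$. Since each $\mathsf{Et}_w$ is an isometry, discarding an encoded wire is the same as discarding its qubit.

On an output wire, outcome $d_w$ maps $|v\rangle|k_w\oplus vs_w\rangle$ to $(-1)^{v(d_w\cdot s_w)}|v\rangle$, up to a factor independent of $v$. Decryption removes this sign and the mask.

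The quantum cost follows from Lemma 1, since $\kappa\le3\eta$. A split gate of width $j$ has $2^{j+1}$ rows, and any other gate has at most 16. Rows of $\mu=O(b\kappa+D)$ bits suffice. ∎

The server's output is encrypted by Pauli operators whose keys the client can compute. The server can therefore apply any public Clifford circuit before replying, as in [17].

## 5 Superpositions of Keys against Quantum Attack

A garbled table can be viewed as a list of oracle points at secret locations, whose values depend on other secrets. We now study this situation abstractly. The dependencies may be cyclic.

### 5.1 Lock Systems

**Definition 2.** A *lock system* consists of the following data.

- A finite-dimensional $\mathbb F_2$-vector space $\Omega$ of secrets.
- A finite set of *entries*. Entry $e$ has an address $\alpha_e$, a linear map $\Lambda_e$ from $\Omega$ to bit strings (its *lock*), and a function $\Phi_e:\Omega\to\{0,1\}^\mu$ (its *payload*). The addresses are distinct.
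- A finite set $X$ of inputs. Each $x\in X$ has a subspace $U_x\subseteq\Omega$ and a list $I_x$ of at most $n$ entries.

Entry $e$ is *open at $x$* if $\Lambda_e$ and $\Phi_e$ are constant on every coset of $U_x$. A subspace $U$ *hides* $e$ if $\dim\Lambda_e(U)\ge\kappa$. The system is *$(\kappa,r)$-regular* if the following hold.

- **(R1)** Each entry $e$ has a nonempty family $\mathcal U_e$ of at most $r$ subspaces, each of which hides $e$. Whenever $e$ is not open at $x$, the space $U_x$ contains a member of $\mathcal U_e$.
- **(R2)** All entries of $I_x$ are open at $x$. For each $x'\ne x$, some entry of $I_x$ is not open at $x'$.

One should think of $U_x$ as the changes to the secret that an evaluator of $x$ cannot see.

Fix any function $G$ with the same domain and range as the oracle. Let $H_\omega$ agree with $G$, except that
$$H_\omega(\alpha_e,\Lambda_e(\omega))=\Phi_e(\omega)\quad\text{for every entry }e.$$
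Let $H_{\omega,x}$ be defined in the same way, using only the entries open at $x$. Let $J_\omega$ be the isometry
$$J_\omega:|x\rangle\mapsto|x\rangle\,|(\Lambda_e(\omega))_{e\in I_x}\rangle .$$

We compare two experiments. In both, $\omega$ is uniform. The adversary may depend on $G$ and on the system, but not on $\omega$. It makes queries, submits a register with basis $X$, receives a reply, makes more queries and outputs a bit.

- **Real.** The oracle is $H_\omega$ throughout. The challenger applies $J_\omega$ to the register.
- **Ideal.** The oracle is initially $G$. The challenger measures the register, obtains $x$, and applies $J_\omega$. From then on the oracle is $H_{\omega,x}$.

**Theorem 4.** *For a $(\kappa,r)$-regular lock system and an adversary making $q$ queries in total,*
$$\big|\Pr[\mathrm{Real}=1]-\Pr[\mathrm{Ideal}=1]\big|\le(10q+2\sqrt n)\sqrt{r2^{-\kappa}} .$$

### 5.2 Proof of Theorem 4

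Put $\delta=\sqrt{r2^{-\kappa}}$. Suppose the adversary makes $q_1$ queries before submitting and $q_2$ afterwards. We may assume that it is unitary until its final measurement.

Keep $\omega$ in a register $\mathsf W$, initialized to the uniform superposition $|\Omega\rangle$. Every operation is controlled on $\omega$, so this changes no probability. Recall that unit vectors at Euclidean distance $\epsilon$ give acceptance probabilities within $\epsilon$ of each other.

**Projectors.** For a subspace $U$, define on $\mathsf W$
$$E_U|\omega\rangle=\frac1{|U|}\sum_{u\in U}|\omega+u\rangle .$$
This is the orthogonal projector onto the span of the uniform superpositions over cosets of $U$. All the $E_U$ commute and fix $|\Omega\rangle$. If $U\subseteq U'$, then $E_{U'}\le E_U$. Write $E_x=E_{U_x}$.

Let $P_{e,k}$ project onto the $|\omega\rangle$ with $\Lambda_e(\omega)=k$. If $U$ hides $e$, these $\omega$ form at most a $2^{-\kappa}$ fraction of each coset of $U$. Hence $\|P_{e,k}E_U\|^2\le2^{-\kappa}$.

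Define the projector
$$B_e=I-\prod_{U\in\mathcal U_e}(I-E_U).$$
It commutes with every $E_x$ and fixes $|\Omega\rangle$. Since $B_e\le\sum_{U\in\mathcal U_e}E_U$,
$$\|P_{e,k}B_e\|^2=\|P_{e,k}B_eP_{e,k}\|\le r2^{-\kappa}=\delta^2. \tag{1}$$
By (R1),
$$E_x\le B_e\quad\text{whenever $e$ is not open at $x$.} \tag{2}$$

**The query operator.** Let $O_G$ be the query operator of $G$. A query in Real is
$$O=O_G\Big(I+\sum_{e,k}|\alpha_e,k\rangle\langle\alpha_e,k|\otimes\Delta_{e,k}\Big),$$
where
$$\Delta_{e,k}=\sum_{\omega:\Lambda_e(\omega)=k}|\omega\rangle\langle\omega|\otimes\big(\mathsf X^{\Phi_e(\omega)\oplus G(\alpha_e,k)}-I\big)$$
acts on $\mathsf W$ and the answer register. We have $\|\Delta_{e,k}\|\le2$ and $\Delta_{e,k}=P_{e,k}\Delta_{e,k}P_{e,k}$. So (1) gives
$$\|\Delta_{e,k}B_e\|\le2\delta,\qquad\|B_e\Delta_{e,k}\|\le2\delta. \tag{3}$$

Define $\tilde O$ by replacing each $\Delta_{e,k}$ with $(I-B_e)\Delta_{e,k}(I-B_e)$. The sum over $(e,k)$ is block diagonal, so (3) gives $\|O-\tilde O\|\le4\delta$.

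We claim that $\tilde O$ commutes with every $E_x$. If $e$ is open at $x$, then $\Delta_{e,k}$ commutes with translations by $U_x$. It therefore commutes with $E_x$, and so does $B_e$. If $e$ is not open at $x$, then $E_x(I-B_e)=0$ by (2), so $E_x$ annihilates the block from both sides. This proves the claim.

Now set
$$F_x=E_x\prod_{x'\ne x}(I-E_{x'}).$$
These are mutually orthogonal projectors. For $s:X\to\{\pm1\}$, the operator
$$Z_s=I+\sum_x(s(x)-1)F_x$$
is a unitary on $\mathsf W$ that commutes with $\tilde O$. Therefore
$$\|Z_sO-OZ_s\|\le8\delta. \tag{4}$$

**Step 1: the early queries.** By (3), $O$ and $O_G$ differ by at most $2\delta$ on any unit vector of the form $|\Omega\rangle\otimes|\phi\rangle$. Queries to $O_G$ preserve this form. By the hybrid argument of [18], answering the first $q_1$ queries with $G$ moves the state by at most $2q_1\delta$.

After this change, the state at submission is $|\Omega\rangle\otimes\sum_x|x\rangle|\phi_x\rangle$. After encoding it is $\chi=\sum_x\chi_x$, where
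$$\chi_x=|\Omega|^{-1/2}\sum_\omega|\omega\rangle\,|x\rangle\,|(\Lambda_e(\omega))_{e\in I_x}\rangle\,|\phi_x\rangle .$$

**Step 2: measuring $x$.** The entries of $I_x$ are open at $x$, so $E_x\chi_x=\chi_x$.

For $e\in I_x$, the vector $\chi_x$ is fixed by $\sum_kP_{e,k}\otimes|k\rangle\langle k|$, where the second factor acts on the register holding $\Lambda_e(\omega)$. By (1), $\|B_e\chi_x\|\le\delta\|\chi_x\|$.

By (R2) and (2), each $E_{x'}$ with $x'\ne x$ lies below some $B_e$ with $e\in I_x$. All these projectors commute, so
$$I-\prod_{x'\ne x}(I-E_{x'})\le\sum_{e\in I_x}B_e .$$
It follows that $\|(I-F_x)\chi_x\|^2\le n\delta^2\|\chi_x\|^2$, and hence
$$\|Z_s\chi_x-s(x)\chi_x\|\le2\sqrt n\,\delta\,\|\chi_x\| .$$

These error vectors are orthogonal for different $x$, because each contains the factor $|x\rangle$. Writing $\chi^s=\sum_xs(x)\chi_x$, we obtain
$$\|Z_s\chi-\chi^s\|\le2\sqrt n\,\delta .$$

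Let $A$ be the unitary describing the rest of the adversary's run, including its $q_2$ queries. The adversary's own gates commute with $Z_s$. By (4),
$$\|A\chi^s-Z_sA\chi\|\le(8q_2+2\sqrt n)\,\delta .$$

Since $Z_s$ acts only on $\mathsf W$, the vectors $Z_sA\chi$ and $A\chi$ give the same acceptance probability. The average of $|\chi^s\rangle\langle\chi^s|$ over uniform $s$ is $\sum_x|\chi_x\rangle\langle\chi_x|$. Thus measuring $x$ changes the acceptance probability by at most $(8q_2+2\sqrt n)\delta$.

**Step 3: the late queries.** Fix the outcome $x$, and let $O_x$ be the query operator for $H_{\omega,x}$. It commutes with $E_x$, so a run that starts from $\chi_x$ and uses $O_x$ stays in the range of $E_x$. By (2) and (3), $\|(O-O_x)E_x\|\le2\delta$. Replacing $O$ by $O_x$ therefore costs at most $2q_2\delta$.

We have reached Ideal. The three errors sum to at most $(10q+2\sqrt n)\delta$. ∎

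## 6 Security of the Protocols

### 6.1 Security of Protocol 1

**Theorem 5.** *In the game of Definition 1, a $q$-query adversary has advantage at most $(20q+4\sqrt n)2^{(b-\kappa)/2}$ against Protocol 1.*

Since $\kappa=2\eta+b$, this and Proposition 1 prove Theorem 1.

*Proof.* Let $\omega$ be the list of all seeds. Each row is an entry, whose lock is the tuple of labels hashed in that row.

The rows have distinct addresses, so the following sampling gives the correct joint distribution of key, table and oracle. Choose the key, a uniform function $G$, and a uniform string $c_e$ for each row, all independently. Publish the $c_e$ as the table. Use the oracle $H_\omega$, where $\Phi_e(\omega)$ is $c_e$ XORed with the message of row $e$.

Fix $G$, the $c_e$, the masks and the phase offsets. Let $X$ be the set of masked inputs, and let $v_w(x)$ be the masked value on wire $w$ when the masked input is $x$. Put
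$$U_x=\{\omega: K_w(v_w(x))=0\text{ for all }w\}.$$
Let $I_x$ list the forward rows of the split gates selected by $x$. Then encryption consists of applying the masks and then $J_\omega$.

*The system is $(\kappa,2^b)$-regular.* Consider a row $e$ with lock $(K_w(v_w))_{w\in S}$. Let $U_{w,v'}$ consist of the $\omega$ that vanish outside the seed of $w$ and satisfy $K_w(v')=0$. Take
$$\mathcal U_e=\{U_{w,v'}:w\in S,\ v'\ne v_w\}.$$
This family has at most $\max(2^b-1,b,3)\le2^b$ members. Each hides $e$, by Lemma 1.

If $v_w=v_w(x)$ for all $w\in S$, then every label in the lock and in the message of $e$ vanishes on $U_x$. So $e$ is open at $x$. Otherwise some $w\in S$ has $v_w(x)\ne v_w$. Then $U_x$ contains $U_{w,v_w(x)}\in\mathcal U_e$, and $e$ is not open. This proves (R1). It also proves (R2), because distinct inputs differ on some input wire.

*The ideal experiment hides the input.* For each $\beta$, apply Theorem 4. We count the masking, and the replacement by zeros when $\beta=0$, as part of the adversary. Then average over the fixed data.

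In Ideal, the original adversary's state at submission depends only on $G$ and the $c_e$. It is independent of all masks, offsets and seeds. After the measurement, the reply and the oracle are a fixed function of $G$, the $c_e$, and the following values:

- the masked value $v_w(x)$ and the label $K_w(v_w(x))$ of each wire;
- the value $\vartheta$ in the open forward row of each gate.

Whatever plaintext was measured, these values are jointly uniform, because they are padded by the independent values $p_w$, $k_w$ and $t_g$. So Ideal in effect discards the submitted register and supplies an independent sample. It is therefore the same experiment for both values of $\beta$.

The advantage is at most twice the bound of Theorem 4 with $r=2^b$. ∎

### 6.2 Security of the Original Protocol

The protocol $\mathsf{GBC}$ hashes the three keys of a row separately and XORs the results. An evaluator can thus open part of a row. We handle this by treating the three hashes as secret shares and adding the shares to $\Omega$. The resulting system is $(\kappa,3^8)$-regular. Appendix A.1 gives the full proof of Theorem 2.

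### 6.3 Standard Model

If the computation keeps its input register, no backward table is needed and a simpler argument applies.

We use the following form of Yao's theorem [19]; see [20, Lemma A.5] for quantum adversaries. If quantum-secure one-way functions exist, then a garbled circuit and the labels of one input chosen in advance can be simulated from the circuit and its output. The labels have length $O(\kappa)$, and point-and-permute makes the two labels of each wire distinct.

**Proposition 2.** *Assume quantum-secure one-way functions. Let $F$ and $\theta$ have polynomial-size classical circuits, and let $z$ be a private classical input. The isometry*
$$|x\rangle\mapsto\zeta^{\theta(x,z)}|x\rangle|F(x,z)\rangle$$
*on $N$ qubits can be delegated in one round, with selective security against polynomial-time quantum adversaries. The quantum cost is $O(\kappa N)$ plus $O(1)$ per output qubit.*

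*Proof.* The client picks uniform $u$ and $t$ and garbles the circuit
$$(x,z,u,t)\mapsto\big(F(x,z)\oplus u,\ \theta(x,z)+t\big).$$
It sends the labels of $z,u,t$ classically. It applies $\mathsf Z^{\rho}$ to its quantum input for a uniform $\rho\in\{0,1\}^N$, and replaces each qubit by its label, using $O(\kappa)$ gates per qubit.

The server evaluates coherently, copies out the first output, applies the phase given by the second, and uncomputes. It returns the labels and the copy. The client decodes the labels, removes $u$, and applies $\mathsf Z^\rho$ again. This is correct because the value of $x$ was never changed.

The string $\rho$ is used nowhere else in the message, so averaging over it measures $x$. The adversary then holds a garbled circuit and the labels of one classical input. The output on that input is uniform, so the simulator produces an indistinguishable view that is independent of $(x,z)$. ∎

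This argument does not extend to in-place permutations. There the pad becomes a complicated phase on the output, which the client cannot remove.

## 7 Applications

### 7.1 Blind Quantum Computation for C+P Circuits

Section 7.1 of [1] gives a universal C+P circuit that takes a circuit description as a classical input. Classical inputs cost our client no quantum resources. So Theorem 1 also lets the client hide the circuit, up to its size parameters, at the same quantum cost.

### 7.2 Delegation of Shor's Algorithm

*Proof of Corollary 1.* The client delegates the map $|x\rangle\mapsto|x\rangle|a^x\bmod M\rangle$ on $2m$ qubits in uniform superposition. The numbers $a$ and $M$ are private classical inputs. It uses either Theorem 1 with $b=\lceil\log\eta\rceil$ or Proposition 2. It then applies the approximate Fourier transform [21], which takes $\tilde O(m)$ gates, and measures. ∎

## 8 A Matching Lower Bound for Label Protocols

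For a polynomial $f$ of degree less than $2t$ over $\mathbb F_{2^N}$, let
$$|\phi_f\rangle=2^{-N/2}\sum_x(-1)^{f(x)_1}|x\rangle,$$
where $f(x)_1$ is the first bit of $f(x)$. A C+P circuit of size $\mathrm{poly}(N,t)$ produces $|\phi_f\rangle$ from the quantum input $|+\rangle^{\otimes N}$ and the private classical input $f$. We consider one-round protocols for this task.

**Definition 3.** Such a protocol is an *$(\ell,Q,t)$-label protocol* if the following hold.

1. The client makes classical queries. It sends a string $c$ and an $\ell$-qubit register, and may keep another register. Given its coins, oracle answers and measurement outcomes, the joint state belongs to a fixed set $\Psi$ of at most $2^t$ unit vectors.
2. The honest server applies an isometry $V=\sum_y|y\rangle\otimes V_y$, and returns the classical string $y$ and some qubits. For every basis state $m$, a deterministic algorithm $A^H(c,m)$ computes a description of $V|m\rangle$ with at most $Q$ queries.
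3. In each honest execution, the runs of $A$ on all $m$ in the support of the client's state together query at most $Q$ distinct points.
4. The client decrypts with a quantum instrument, which may depend on $y$ and on all its classical data. The Kraus operators belong to a fixed set $\mathcal D$ of size at most $2^t$.

A client that uses $g$ gates and measurements from a fixed finite set, on $O(g)$ qubits, satisfies items 1 and 4 with $t=O(g\log g)$. So if $g$ does not depend on the circuit size, we can choose $t$ first and then the task. Classical communication and the server's oracle-free processing are unrestricted. Both $\mathsf{GBC}$ and Protocol 1 are label protocols.

**Theorem 6.** *Suppose an $(\ell,Q,t)$-label protocol outputs $|\phi_f\rangle$ with average fidelity at least $0.9$ for uniform $f$. Suppose every adversary making $2^\eta$ classical queries has selective advantage at most $1/2$. If $\eta\ge2$, $(\ell+1)Q\le2^{\eta/2}$ and $t\le2^{N/2-16}$, then*
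$$\ell\ \ge\ \frac{\eta N}{4\log(Q+1)} .$$

The proof is in Appendix A.2.

In Protocol 1, take $b\le N$ with $2^b\ge(L+n)^{\Omega(1)}$. Then $\log Q=\Theta(b)$, and the client sends $O(\eta N/\log Q)$ qubits. Increasing $\eta$ by a constant gives the security required by Theorem 6. So the two bounds agree up to a constant factor.

## 9 Open Problems

Our lower bound covers label protocols only. We do not know whether it holds when the honest server makes arbitrary quantum queries, or touches exponentially many points.

Our standard-model result covers only computations that keep their input. In-place permutations still rely on the random oracle.

It also remains open whether symmetric-key primitives allow one-round delegation of all quantum circuits with quantum cost independent of the circuit size.

## References

1. J. Zhang. Delegating quantum computation in the quantum random oracle model. TCC 2019. arXiv:1810.05234.
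2. J. Zhang. Succinct blind quantum computation using a random oracle. STOC 2021. arXiv:2004.12621.
3. J. Bartusek, G. Malavolta. Succinct arguments for QMA from collapsing hash functions. arXiv:2609.35633, 2026.
4. Z. Brakerski, H. Yuen. Quantum garbled circuits. STOC 2022. arXiv:2006.01085.
5. U. Mahadev. Classical homomorphic encryption for quantum circuits. FOCS 2018.
6. A. Broadbent, J. Fitzsimons, E. Kashefi. Universal blind quantum computation. FOCS 2009.
7. B. Applebaum, Y. Ishai, E. Kushilevitz, B. Waters. Encoding functions with constant online rate, or how to compress garbled circuit keys. SIAM J. Comput. 44, 2015.
8. D. Unruh. Computationally binding quantum commitments. EUROCRYPT 2016.
9. A. Ambainis, A. Rosmanis, D. Unruh. Quantum attacks on classical proof systems: the hardness of quantum rewinding. FOCS 2014.
10. M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
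11. J. Don, S. Fehr, C. Majenz, C. Schaffner. Online-extractability in the quantum random-oracle model. EUROCRYPT 2022.
12. V. Kolesnikov, T. Schneider. Improved garbled circuit: free XOR gates and applications. ICALP 2008.
13. D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Trans. Inf. Theory 42, 1996.
14. D. Beaver, S. Micali, P. Rogaway. The round complexity of secure protocols. STOC 1990.
15. M. Ball, T. Malkin, M. Rosulek. Garbling gadgets for Boolean and arithmetic circuits. CCS 2016.
16. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography with constant computational overhead. STOC 2008.
17. A. Childs. Secure assisted quantum computation. Quantum Inf. Comput. 5, 2005.
18. C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. SIAM J. Comput. 26, 1997.
19. A. Yao. How to generate and exchange secrets. FOCS 1986.
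20. A. Grilo, H. Lin, F. Song, V. Vaikuntanathan. Oblivious transfer is in MiniQCrypt. EUROCRYPT 2021. arXiv:2011.14980.
21. D. Coppersmith. An approximate Fourier transform useful in quantum factoring. IBM Research Report, 1994.
22. R. Impagliazzo, S. Rudich. Limits on the provable consequences of one-way permutations. STOC 1989.

## A Missing Proofs

### A.1 Proof of Theorem 2

**The protocol.** In $\mathsf{GBC}$, each wire $w$ has two uniform keys $k_0^w,k_1^w\in\{0,1\}^\kappa$. An input qubit is encoded by $|a\rangle\mapsto|k_a^w\rangle$.

A Toffoli gate has a forward and a backward table, each with eight independently shuffled rows. A row encrypts the three keys on one side of the gate under the corresponding keys $k_1,k_2,k_3$ on the other side. It consists of fresh $\kappa$-bit nonces $R_1,R_2,R_3$, the string
$$c=H(R_1,k_1)\oplus H(R_2,k_2)\oplus H(R_3,k_3)\oplus\mathrm{msg},$$
and a tag $(R,H(R,k_i))$ with a fresh nonce for each $i$. We take $\mu\ge3\kappa$.

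A phase gate keeps its wire. Its table has two shuffled single-key rows with tags, which encrypt a uniform residue and its successor.

For the proof, add tags $(R_{w,a},\tau_{w,a})$ for both keys of each input wire $w$. These are not shown to the adversary. All nonces are distinct except with probability $O((L+n)^22^{-\kappa})$, and we condition on this.

**The lock system.** Let $\omega$ consist of all keys, together with three shares $h_1,h_2,h_3\in\{0,1\}^\mu$ for each Toffoli row, subject to
$$h_1\oplus h_2\oplus h_3=\mathrm{msg}.$$
These constraints are linear and define $\Omega$.

Choose $G$, all ciphertext strings and all tag values uniformly. Fix them, along with the nonces, shuffles and residues. Each nonce is the address of an entry, whose lock is the key hashed with it. The payloads are as follows.

- The three main entries of a Toffoli row have payloads $h_1$, $h_2$ and $h_3\oplus c$.
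- A tag entry has the tag value as its payload.
- The main entry of a phase row has its ciphertext XORed with its message.

The last two kinds of payload are constants. With $\omega$ uniform, this sampling reproduces the joint distribution of keys, tables and oracle.

Call a key *active* at $x$ if it encodes the value of its wire on input $x$. Let $U_x$ be the subspace on which all active keys vanish, as do all shares locked by active keys. Entries with active locks are open at $x$. Let $I_x$ list the added tags of the active input keys.

To check (R1), fix a key $u$. It occurs in the messages of at most eight rows: four forward rows of the gate that produces its wire, and four backward rows of the gate that consumes it.

Choose one share in each of these rows. For $z\in\{0,1\}^\kappa$, set $u=z$, write $z$ into each chosen share at the position that $u$ occupies in the message, and set all other coordinates to zero. As $z$ varies, these vectors form a subspace of $\Omega$ that hides every entry locked by $u$. There are at most $3^8$ choices of shares, and they give the family $\mathcal U_e$.

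Suppose $u$ is inactive at $x$. A row whose three locks are active has only active keys in its message. So each row whose message contains $u$ has an inactive lock. Choosing the shares of these locks gives a subspace of $U_x$. This proves (R1), and shows that an entry is open exactly when its lock is active. Condition (R2) follows.

**The reduction.** Given an adversary against $\mathsf{GBC}$ and a bit $\beta$, we build an adversary for Theorem 4. It submits the chosen register if $\beta=1$ and zeros if $\beta=0$. The reply contains a register $|x\rangle$ besides the input keys.

For each input wire $w$, the reduction flips $x_w$ if the key $k$ it holds satisfies $H(R_{w,1},k)=\tau_{w,1}$. This takes two queries per wire. It then discards the $x$ register and passes on the keys and tables.

In Real, this resets the $x$ register to zero exactly, unless $H(R_{w,1},k_0^w)=\tau_{w,1}$ for some $w$. That event has probability at most $2n2^{-\kappa}$, and it includes the case $k_0^w=k_1^w$. Outside it, the original adversary sees exactly its own game.

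In Ideal, the register is measured. The original adversary's reply and oracle are then determined by $G$, the public strings and the following data.

- The active keys, which are uniform.
- For each Toffoli table, the set of active locks in each row. Each of the eight patterns occurs once, and the shuffle puts them in uniform order.
- The shares with active locks. They are uniform, except that in the fully active row they sum to the active keys on the other side of the gate.
- For each phase table, the position and the message of its active row. Both are uniform.
- The added tags of the active input keys, whose distribution is symmetric in the two keys of a wire.

The joint distribution of these data does not depend on $x$. So Ideal gives the same view for both values of $\beta$.

Theorem 4 with $r=3^8$ and $q+2n$ queries now bounds the advantage by
$$O\big((q+n)2^{-\kappa/2}+(L+n)^22^{-\kappa}\big).$$
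An advantage is at most 1, so it is also $O((q+L+n)2^{-\kappa/2})$. ∎

### A.2 Proof of Theorem 6

Suppose $\ell<\eta N/(4\log(Q+1))$, and put $\epsilon=2^{-\eta/2}$. The adversary picks $f$ uniformly and submits $|+\rangle^{\otimes N}$ and $f$. It receives $c$ and measures the quantum message, obtaining $m$.

**Learning a cell.** The following is a variant of heavy-query learning [22]. The adversary keeps a set $S\ni m$, initially $\{0,1\}^\ell$. For $m'\in S$, let $\mathrm{next}(m')$ be the first query of $A^H(c,m')$ whose answer the adversary does not yet know, or $\bot$ if there is none. It repeats two steps.

1. While some point $z$ equals $\mathrm{next}(m')$ for at least $\epsilon|S|$ elements $m'\in S$, query the least such $z$.
2. Replace $S$ by $\{m'\in S:\mathrm{next}(m')=\mathrm{next}(m)\}$. Stop if $\mathrm{next}(m)=\bot$.

Each query in step 1 advances at least an $\epsilon$ fraction of the runs in $S$. So one execution of step 1 makes at most $Q/\epsilon$ queries. Each non-final step 2 shrinks $S$ to less than an $\epsilon$ fraction of its size, so there are at most $2\ell/\eta\le\ell$ such steps. The total number of queries is at most $(\ell+1)Q/\epsilon\le2^\eta$.

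Call the final set a *cell*, and let $\Pi_S$ project onto the span of its basis states. The adversary knows $V\Pi_S$ exactly, because it can complete the run of $A$ on every element of $S$.

For fixed $H$ and $c$, the procedure is a decision tree on $m$, so the cells partition $\{0,1\}^\ell$. A cell is determined by the points $\mathrm{next}(m)$ used in the non-final steps. If $m$ lies in the support of the honest state, these points come from a set of size at most $Q$, by item 3 of Definition 3. The number of cells that meet the support is therefore at most
$$R=(Q+1)^{2\ell/\eta}<2^{N/2}. \tag{5}$$

**The test.** For a vector $\xi$ that includes the client's output register, put $\mathrm{fid}_f(\xi)=\|\langle\phi_f|\xi\|^2/\|\xi\|^2$, with value 0 if $\xi=0$. The adversary computes
$$\mathrm{sc}_S(f)=\max_{\psi\in\Psi,\ \Pi_S\psi\ne0}\ \sum_y\frac{\|V_y\Pi_S\psi\|^2}{\|\Pi_S\psi\|^2}\ \max_{T\in\mathcal D}\ \mathrm{fid}_f(TV_y\Pi_S\psi),$$
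where an empty maximum is 0. It accepts if $\mathrm{sc}_S(f)\ge\tau:=400t2^{-N}$. This needs no further queries.

**The case $\beta=0$.** Here $f$ is independent of $(H,c,m)$. The signs of $|\phi_f\rangle$ are $2t$-wise independent. So for any fixed unit vector $v$, the even-moment Khintchine inequality gives
$$\mathbb E_f|\langle v|\phi_f\rangle|^{2t}\le(2t-1)!!\,2^{-Nt}\le(t2^{-N})^t .$$
For fixed $\xi\neq 0$, the quantity $\mathrm{fid}_f(\xi)$ is a convex combination of terms $|\langle v|\phi_f\rangle|^2$. Its $L^t$ norm over $f$ is thus at most $t2^{-N}$.

A maximum over $2^t$ nonnegative random variables at most doubles a common bound on their $L^t$ norms, and a convex combination preserves it. Hence $\mathbb E_f\,\mathrm{sc}_S(f)\le4t2^{-N}$. By Markov's inequality, the adversary accepts with probability at most $0.01$.

**The case $\beta=1$.** Fix $H$, $f$, the client's coins and the outcomes of its measurements during encryption. Let $\psi\in\Psi$ be its state, and let $(T_{y,i})_i$ be its decryption instrument on reply $y$. The rest of the honest execution is the isometry
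$$W=\sum_{y,i}|y,i\rangle\otimes T_{y,i}V_y .$$
The output fidelity is $F=\|\langle\phi_f|W\psi\|^2$. By the definition of the score, every cell satisfies
$$\|\langle\phi_f|W\Pi_S\psi\|^2\le\mathrm{sc}_S(f)\,\|\Pi_S\psi\|^2 .$$

Let $p$ be the total weight $\sum\|\Pi_S\psi\|^2$ of the cells with score at least $\tau$. This is the adversary's acceptance probability under the conditioning. The component of $\psi$ in those cells has norm $\sqrt p$. Applying the triangle inequality and then Cauchy–Schwarz to the other cells gives
$$\sqrt F\le\sqrt p+\sqrt\tau\sum_{S}\|\Pi_S\psi\|\le\sqrt p+\sqrt{\tau R}.$$

By (5) and the bound on $t$, we have $\tau R\le400\cdot2^{-16}<0.01$. Taking expectations,
$$0.9\le\mathbb E F\le\mathbb E\sqrt F\le\sqrt{\mathbb Ep}+0.1 .$$
So $\mathbb Ep\ge0.64$. The adversary's advantage is at least $0.63$, a contradiction. ∎
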